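\documentclass[12pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title{The dimension of a noncommutative algebraic manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{46L89, 46L54, 14P10}
\keywords{Noncommutative algebraic manifold, Matrix model, Free entropy dimension, Mean dimension}

\begin{abstract}
The approximate $K\times K$ matrix models of a noncommutative compact space $X$ have, as $K\to\infty$, a metric dimension and a topological dimension. We prove that the two agree when $X$ is defined by finitely many polynomial equations or inequalities. Voiculescu's topological free entropy dimension therefore takes the same value on all finite presentations of a $C^*$-algebra, and so does the supremum of the free entropy dimension over the traces. We deduce that $C^*_{red}(F_N)$ and $C_{red}(U_N^+)$ have no finite presentation, on any generators, and that the freeness of random matrices cannot be certified by finitely many moment conditions. When infinitely many equations are allowed, every finitely generated simple unital $C^*$-algebra comes from an algebraic manifold.
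\end{abstract}

\maketitle

\section*{Introduction}

A compact set $X\subset\mathbb R^N$ has a metric dimension, obtained by counting small balls, and a topological dimension. The first depends on the coordinates and the second does not. For a real algebraic set the two agree, so that the number of parameters left free by the equations is determined by the algebra $C(X)$.

We consider here the same question for the noncommutative algebraic manifolds of Banica and Bichon \cite{bbi}, which are the abstract spectra of the algebras
$$C(X)=C^*\left(z_1,\ldots,z_N\Big|P_j(z,z^*)=0\right)$$
with the equations of the free sphere included among the relations. In \cite{bbi} such a manifold is studied through the spaces $T_K$ of $K\times K$ matrix solutions of its equations, which carry its universal matrix models. These spaces are often empty, and we replace them by the spaces of approximate solutions. The error may be measured in the normalized Hilbert--Schmidt norm, $p=2$, or in the operator norm, $p=\infty$. Dividing by $K^2$ and letting $K\to\infty$, one obtains a metric dimension $\delta_p(X)$ and a topological dimension $\dim_pX$.

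The metric quantities go back to Voiculescu. When $C(X)$ has a unique trace, $\delta_2$ is his free entropy dimension $\delta_0$ \cite{vo1}, \cite{ju1}, and $\delta_\infty$ is his topological free entropy dimension $\delta_{top}$ \cite{vo2}. He asked whether these numbers depend only on the algebra. For $\delta_0$ and von Neumann algebras the answer is now known to be negative, by the isomorphism of the free group factors \cite{oa1}. For $\delta_{top}$ the question is in \cite[7.4]{vo2}. Positive answers are known for particular algebras, such as the irrational rotation and UHF algebras, where the value is always $1$ \cite{hsh}. See \cite{hls}, \cite{eln} for further computations.

The topological quantities follow the mean dimension of Gromov \cite{gro} and Lindenstrauss--Weiss \cite{lwe}. Mean dimension was recently brought to microstate spaces by Hayes \cite{ha2}, and $\dim_2$ is a variant of his invariant. The numbers $\dim_pX$ depend only on $C(X)$.

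Our main result is that, when $X$ is defined by finitely many equations or inequalities, we have
$$\delta_p(X)=\dim_pX,\qquad \dim_2X=\sup_\tau\delta_0(\tau)$$
where $\tau$ ranges over the traces of $C(X)$. In particular Voiculescu's invariance question has a positive answer within finite presentations: if $z,y$ are the generators in two finite presentations of one $C^*$-algebra, then
$$\delta_{top}(z)=\delta_{top}(y)$$
and this number is the minimum of $\delta_{top}$ over all generating tuples. No smoothness is assumed, either of the equations or of the isomorphism.

The proof rests on a theorem about ordinary real algebraic sets. A set of bounded degree in the unit ball of $\mathbb R^n$, having more than $C^nr^{-D}$ points at mutual distances above $r$, contains the continuous image of a $D$-dimensional ball, topologically essential at scale $r^2$. What matters is that neither $C$ nor the scale depends on $n$.

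The finiteness assumption is needed, and this makes the theorem an obstruction to finite presentation. The microstates of a single factor always have topological dimension at most $1$, as we show by using the flows from \cite{oa1}. It follows that a finitely presented $C^*$-algebra whose trace is unique and non-amenable generates a strongly $1$-bounded factor, in the sense of Jung \cite{ju3}. Earlier entropy bounds of this type came from property (T) \cite{hjk}, or from the rank and determinant of the Jacobian of the relations \cite{ju4}, \cite{shl}. Here nothing is assumed on the relations except their finite number. We conclude that the algebras
$$C^*_{red}(F_N),\qquad C_{red}(U_N^+)\qquad(N\geq2)$$
admit no finite presentation. They do come from algebraic manifolds in the sense of \cite{bbi}, where infinitely many equations are allowed, because we prove that every finitely generated simple unital $C^*$-algebra does.

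Here is the plan of the paper. Sections 1-2 introduce the model spaces and the two dimensions. Section 3 contains the result on real algebraic sets, and Section 4 the dimension theorem. In Section 5 we bound the width of the microstate spaces of a factor, and in Section 6 we derive the applications to free groups, quantum groups and random matrices. Section 7 deals with infinite systems of equations.

\section{Approximate matrix models}

All $C^*$-algebras are unital, and traces are tracial states. It is convenient to use self-adjoint coordinates. Let $\mathcal A_N$ be the universal $C^*$-algebra generated by $N$ self-adjoint contractions, and call its abstract spectrum $I_N^+$ the free cube. A closed subspace $X\subset I_N^+$ is given by a quotient $C(X)=\mathcal A_N/J$, and its coordinates $z_1,\ldots,z_N$ are the images of the generators. Every finitely generated $C^*$-algebra arises in this way.

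\begin{definition}
A closed subspace $X\subset I_N^+$ is finitely presented when
$$C(X)=\mathcal A_N\Big/\Big<P_1\geq0,\ldots,P_l\geq0\Big>$$
for some self-adjoint polynomials $P_j$, meaning that $J$ is generated by the negative parts $(P_j)_-$. A $C^*$-algebra is finitely presented when it is isomorphic to such a $C(X)$.
\end{definition}

An equation $P=0$ can be written $-P^*P\geq0$, and a norm relation $\|P\|\leq c$ can be written $c^2-P^*P\geq0$. After taking real and imaginary parts and rescaling, the definition thus covers the universal $C^*$-algebras on finitely many generators and polynomial norm relations \cite{bla}. It covers in particular the submanifolds of $S^{N-1}_{\mathbb C,+}$ given by finitely many equations, such as the free and half-liberated spheres and the full quantum groups $O_N^+,U_N^+,S_N^+$.

Let $I_N(K)$ be the set of $N$-tuples of self-adjoint contractions in $M_K(\mathbb C)$. We write $\|a\|_\infty$ for the operator norm, $\tr$ for the normalized trace, and
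$$\|a\|_2^2=\tr(a^*a),\qquad |x|^2=\frac1N\sum_i\|x_i\|_2^2$$
Thus $I_N(K)$ is a convex subset of the unit ball of a Euclidean space of dimension $NK^2$. The same notation is used in any tracial von Neumann algebra. Each $f\in\mathcal A_N$ defines a continuous map $x\mapsto f(x)$ on $I_N(K)$.

\begin{definition}
For $p\in\{2,\infty\}$, a finite set $F\subset J$ and $\varepsilon>0$, the approximate model spaces of $X$ are the compact sets
$$T_K^p(F,\varepsilon)=\left\{x\in I_N(K)\Big|\ \|f(x)\|_p\leq\varepsilon,\ \forall f\in F\right\}$$
\end{definition}

At fixed $K$ their intersection is the parameter space $T_K$ of the universal model of \cite{bbi}.

A law is a trace on $\mathcal A_N$. The laws form a compact metrizable space $\Sigma_N$, in which the traces of $C(X)$ form a closed subset $\Tr(X)$. For $\mathcal U\subset\Sigma_N$, the microstate space $\Gamma_K(\mathcal U)$ consists of the $x\in I_N(K)$ whose law $f\mapsto\tr f(x)$ belongs to $\mathcal U$. We will use the following facts, all uniform in $K$:

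\begin{lemma}\label{lem:basic}
Let $X\subset I_N^+$ be a closed subspace.
\begin{enumerate}
\item If the image of $a\in\mathcal A_N$ in $C(X)$ has norm $<c$, then $\|a(x)\|_p\leq c$ on some $T_K^p(F,\varepsilon)$.
\item If $J$ is generated by a finite set $F_0$, each $T_K^p(F,\varepsilon)$ contains some $T_K^p(F_0,\varepsilon')$.
\item Each $T_K^2(F,\varepsilon)$ is of the form $\Gamma_K(\mathcal U)$ with $\mathcal U$ a neighborhood of $\Tr(X)$, and these neighborhoods form a basis.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), write $a=b+f$ with $\|b\|<c$ and $f\in J$. For (2), approximate the elements of $F$ in norm by finite sums $\sum a_if_ib_i$ with $f_i\in F_0$. For (3), the conditions $\tau(f^*f)\leq\varepsilon^2$, $f\in F$, define a directed family of closed neighborhoods of $\Tr(X)$ whose intersection is $\Tr(X)$, and $\Sigma_N$ is compact.
\end{proof}

\section{Entropy and width}

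We measure a bounded subset $S$ of a Euclidean space in two ways. The packing number $\mathcal N(S,r)$ is the largest number of points of $S$ at mutual distances $>r$. Note that $S$ is covered by $\mathcal N(S,r)$ closed balls of radius $r$. The width dimension $w(S,r)$ is the least dimension of a semialgebraic subset $Y$ of the same space for which there is a continuous map
$$g:S\to Y,\qquad |g(x)-x|\leq r$$
Both numbers increase with $S$. For the empty set we put $\mathcal N=1$ and $w=0$. We refer to \cite{bcr} for the standard properties of semialgebraic sets.

\begin{definition}
For a closed subspace $X\subset I_N^+$ we set
\begin{eqnarray*}
H_p(X,r)&=&\inf_{F,\varepsilon}\ \limsup_{K\to\infty}\ K^{-2}\log\mathcal N(T_K^p(F,\varepsilon),r)\\
W_p(X,r)&=&\inf_{F,\varepsilon}\ \limsup_{K\to\infty}\ K^{-2}\,w(T_K^p(F,\varepsilon),r)
\end{eqnarray*}
The metric and topological dimensions of $X$ are
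$$\delta_p(X)=\limsup_{r\to0}\frac{H_p(X,r)}{|\log r|},\qquad\dim_pX=\sup_{r>0}W_p(X,r)$$
\end{definition}

For a law $\tau$ we define $H(\tau,r)$ in the same way, from the sets $\Gamma_K(\mathcal U)$ with $\mathcal U$ a neighborhood of $\tau$. By \cite{ju1}, the free entropy dimension of a tuple of law $\tau$ is
$$\delta_0(\tau)=\limsup_{r\to0}\frac{H(\tau,r)}{|\log r|}$$
with our convention giving $0$ instead of $-\infty$ when there are no microstates.

The number $\delta_{top}(z)$ is defined like $\delta_\infty(X)$, with two changes \cite{vo2}, \cite{hsh}. The model spaces are replaced by the sets of norm microstates, which are the self-adjoint tuples $x$ with $\|P(x)\|$ close to $\|P(z)\|$ for finitely many polynomials $P$. Also, these sets are covered by operator norm balls. Norm microstates exist precisely when $C(X)$ is MF, and then the changes are immaterial:

\begin{proposition}\label{prop:top}
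If $C(X)$ is MF, then $\delta_\infty(X)=\delta_{top}(z)$.
\end{proposition}

\begin{proof}
The set $I_N(K)$ occupies a fraction at least $e^{-cNK^2}$ of the volume of the Euclidean unit ball, with $c$ universal. Hence a Euclidean ball is covered by $e^{c'NK^2}$ operator norm balls of the same radius, and the choice of balls does not affect the dimension.

An accurate enough norm microstate, multiplied by a scalar close to $1$, lies in a given $T_K^\infty(F,\varepsilon)$. This gives $\delta_{top}\leq\delta_\infty$. Conversely, fix one norm microstate $x_0$, of a prescribed accuracy. By Lemma \ref{lem:basic} (1), for suitable $F,\varepsilon$ the map $x\mapsto x\oplus x_0$ sends $T_K^\infty(F,\varepsilon)$ to norm microstates of that accuracy. It is isometric in operator norm and changes $K$ by a constant, so $\delta_\infty\leq\delta_{top}$.
\end{proof}

The next two results are the usual first properties of mean dimension, compare \cite{lwe}, \cite{ha2}. We prove them in the form needed here.

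\begin{proposition}\label{prop:inv}
The number $\dim_pX$ depends only on the $C^*$-algebra $C(X)$.
\end{proposition}

\begin{proof}
Let $Y\subset I_{N'}^+$ have coordinates $y$, and identify $C(X)$ with $C(Y)$. Lift the $y_i$ to self-adjoint contractions $f_i\in\mathcal A_N$. Given $r>0$, choose self-adjoint polynomials $Q_i$ with $\|Q_i(y)-z_i\|<r/2$. The map $Q$ is $L$-Lipschitz on $I_{N'}(K)$, with $L$ independent of $K$.

Fix a family of model spaces $T'_K$ for $Y$. The morphism $\mathcal A_{N'}\to\mathcal A_N$ defined by $f$ maps the ideal of $Y$ into that of $X$. By this and Lemma \ref{lem:basic} (1), there is a family of model spaces for $X$ on which
$$f(x)\in T'_K,\qquad|Q(f(x))-x|\leq r/2$$
Let $g$ realize $w(T'_K,r/2L)$. The nearest point projection onto $I_{N'}(K)$ is semialgebraic and $1$-Lipschitz, so we may assume that $g$ takes values in $I_{N'}(K)$. Then $Q\circ g\circ f$ moves points by at most $r$. Since polynomial maps do not raise dimension, we get $W_p(X,r)\leq W_p(Y,r/2L)$, and we conclude by symmetry.
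\end{proof}

Let $\omega_j$ be the volume of the unit ball of $\mathbb R^j$. Integrating $e^{-\pi|x|^2}$ over a ball gives
\begin{equation}\label{eq:ball}
\omega_jt^j\leq e^{\pi t^2}
\end{equation}

\begin{proposition}\label{prop:lower}
For any closed subspace $X\subset I_N^+$ we have
$$\dim_pX\leq\liminf_{s\to0}\frac{H_p(X,s)}{|\log s|}$$
\end{proposition}

\begin{proof}
It suffices to prove that for $S\subset\mathbb R^n$ compact and $0<s<r$ we have
$$\mathcal N(S,s)\geq(2e^\pi)^{-n}(r/s)^{D},\qquad D=w(S,r)$$
We may assume $D\geq1$. Take a cubical grid of side $\ell=r/\sqrt n$, and let $E$ be the set of points having at least $D$ coordinates at midpoints of the grid intervals.

Suppose that $S$ misses $E$. For some small $\eta>0$, each point of $S$ then has at most $D-1$ coordinates within $\eta$ of a midpoint. Round each coordinate to the nearest grid value, interpolating linearly within $\eta$ of the midpoints. This maps $S$ continuously to a bounded part of the $(D-1)$-skeleton and moves points by at most $r$, which is impossible.

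So $S$ meets every translate of $E$. But by \eqref{eq:ball} a ball of radius $s$ meets a uniformly random translate with probability at most $\binom nD\omega_D(s/\ell)^D\leq(2e^\pi)^n(s/r)^D$.
\end{proof}

\section{Real algebraic sets}

This section is commutative. Its purpose is to reverse the last inequality for projections of algebraic sets, losing only a factor exponential in the number of variables.

We start with a covering estimate of Vitushkin--Yomdin type, see \cite{yco}, \cite{zki}. We include the standard proof, because the dependence on the ambient dimension is essential:

\begin{lemma}\label{lem:cover}
Let $L$ be a semialgebraic set of dimension $\leq n$ in the ball of radius $3$ of $\mathbb R^k$, whose intersection with each affine subspace has at most $\beta$ components. For $0<\rho\leq1$, the set $L$ is covered by at most $\beta(9e^\pi)^k\rho^{-n}$ cubes of diameter $\rho$.
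\end{lemma}

\begin{proof}
Take a grid of side $\ell=\rho/\sqrt k$. After a generic translation, $L$ misses the grid flats of codimension $>n$. In each closed cube meeting $L$, choose a face of minimal dimension meeting $L$. Its affine span $E$ has codimension $j\leq n$. As $L$ misses the boundary of this face, the relative interior contains a whole component of $L\cap E$. So at most $\beta$ chosen faces span $E$, and each belongs to $2^j$ cubes.

By comparing volumes, at most $\binom kj\omega_j(4/\ell)^j$ grid flats of codimension $j$ meet the ball. By \eqref{eq:ball}, the number of cubes is at most $\beta e^{\pi k}\sum_{j\leq n}\binom kj8^j\rho^{-j}$.
\end{proof}

We apply this to a set of normal vectors. Write $z=(x,y)\in\mathbb R^n\times\mathbb R^m$, and associate to a polynomial $q(z)$ the set
$$L_q=\left\{(x,\xi)\Big|\ |\xi|=1,\ \exists y,\lambda:\ q(z)=0,\ \nabla_yq(z)=0,\ \xi=\lambda\nabla_xq(z)\right\}\subset\mathbb R^{2n}$$

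\begin{lemma}\label{lem:conormal}
We have $\dim L_q\leq n$. If $\deg q\leq2d$ with $d\geq1$, each affine section of $L_q$ has at most $(4d)^{2n+m+1}$ components.
\end{lemma}

\begin{proof}
The equations define an algebraic set in the variables $(x,y,\xi,\lambda)$, which is a finite union of smooth semialgebraic strata. On each stratum $\sum\xi_idx_i=\lambda\,dq=0$, and so $\sum d\xi_i\wedge dx_i=0$. The differential of the projection to $\mathbb R^{2n}$ thus has isotropic image, and rank at most $n$. This gives the first assertion.

An affine section of $L_q$ is the projection of a set defined by equations of degree $\leq2d$ in $2n+m+1$ variables. The second assertion is then the Milnor--Thom bound \cite{mil}.
\end{proof}

The idea of the next proof is as follows. The points and their normals together have only $n$ degrees of freedom. If there are many points, then near one of them there are few normals, and one can make progress from it in every direction of a random subspace.

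\begin{theorem}\label{thm:ball}
For each $d\geq1$ there is a constant $c_d$ with the following property. Let $Z_0\subset\mathbb R^n\times\mathbb R^m$ be a compact set defined by equations of degree $\leq d$, whose projection $S\subset\mathbb R^n$ lies in the unit ball. Assume that $0<r<1$, that $D\geq1$ is an integer, and that
$$\mathcal N(S,r)>c_d^{\,n+m}r^{-D}$$
Then there are a $D$-dimensional subspace $V\subset\mathbb R^n$, with unit ball $B_V$, and a continuous map $\varphi:B_V\to S$, such that
$$\langle\varphi(v)-\varphi(0),v\rangle\geq r^2/40\qquad\text{for }|v|=1$$
\end{theorem}

\begin{proof}
We take $c_d\geq3$. Since $\mathcal N(S,r)\leq(3/r)^n$, we then have $D<n$. Put $\rho=r/4$.

Step 1: smoothing. Let $q_0$ be the sum of the squares of the equations, and let $R_0$ be the maximum of $|z|^2$ on $Z_0$. For $\eta>0$ and $R\in(R_0,R_0+1)$ set
$$q(z)=q_0(z)+\eta(|z|^2-R),\qquad Z=\{q\leq0\}$$
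The sets $Z$ are compact, contain $Z_0$, and converge to $Z_0$ as $\eta\to0$, uniformly in $R$. Being compact and semialgebraic, $S$ is a retract of a neighborhood. Choose $\eta$ so that the projection of $Z$ lies in this neighborhood and in the ball of radius $2$, and is moved by at most $r^2/200$ under the retraction. By Sard's theorem, choose then $R$ so that $\nabla q\neq0$ on $\{q=0\}$.

Step 2: a point with few normals. By the two lemmas, $L_q$ is covered by $C^{n+m}\rho^{-n}$ cubes of diameter $\rho$, with $C$ depending only on $d$. Take $\mathcal N(S,r)$ points of $S$ at mutual distances $>4\rho$, and the closed balls of radius $\rho$ around them. The first projection of a cube meets at most one of these balls. So for one of the points, say $x_0$, the set
$$\Xi=\left\{\xi\Big|\ (x,\xi)\in L_q\text{ for some }x\text{ with }|x-x_0|\leq\rho\right\}$$
is covered by at most $(C/c_d)^{n+m}4^D\rho^{D-n}$ sets of diameter $\leq\rho$.

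Step 3: the subspace. Let $V$ be a uniformly random subspace of dimension $D$, and $\xi$ a unit vector. By rotation invariance, the probability that $\dist(\xi,V)\leq t$ is at most the fraction of the unit ball lying within $t$ of a fixed such subspace. This is at most
$$\frac{\omega_D\omega_{n-D}}{\omega_n}\,t^{n-D}\leq2^{n/2}t^{n-D}$$
because a product of two unit balls lies in the ball of radius $\sqrt2$. Apply this with $t=2\rho$ to one vector of $\Xi$ in each covering set. The probabilities add up to at most $(12C/c_d)^{n+m}$. So if $c_d>12C$ there is a subspace $V$ with
$$\dist(\xi,V)>\rho,\qquad\forall\xi\in\Xi$$

Step 4: a vector field. Let $z=(x,y)\in Z$ with $|x-x_0|\leq\rho$, and let $v\in V$ be a unit vector. We claim that there is $\zeta=(\zeta',\zeta'')\in\mathbb R^n\times\mathbb R^m$ with
$$|\zeta'|<1,\qquad\langle\zeta',v\rangle>\rho/2,\qquad\langle\nabla q(z),\zeta\rangle<0\ \text{ if }q(z)=0$$
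If $q(z)<0$ or $\nabla_yq(z)\neq0$, take $\zeta'=\frac34v$ and use $\zeta''$ for the last condition. Otherwise $\xi=\nabla_xq/|\nabla_xq|$ belongs to $\Xi$. By Step 3, the component $v'$ of $v$ orthogonal to $\xi$ has length $>\rho$. We can then take $\zeta''=0$ and $\zeta'=\frac34v'/|v'|-t\xi$, with $t>0$ small.

The three conditions are convex in $\zeta$ and open in $(z,v)$, and the pairs $(z,v)$ form a compact set. A partition of unity gives a smooth, compactly supported map $\zeta(z,v)$ on $\mathbb R^{n+m}\times V$ which satisfies them at all these pairs.

Step 5: the flow. Fix $z_0\in Z_0$ above $x_0$. For a unit vector $v\in V$, solve $\dot z=\zeta(z,v)$ with $z(0)=z_0$, and let $x(t,v)$ be the first component of the solution. The field points strictly into $Z$ on its boundary, and $|\dot x|<1$. So for $0\leq t\leq\rho$ the solution stays in $Z$, above the ball of radius $\rho$ around $x_0$, and we get
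$$\langle x(\rho,v)-x_0,v\rangle\geq\rho^2/2=r^2/32$$
The map $tv\mapsto x(t\rho,v)$, $0\leq t\leq1$, is continuous on $B_V$ and sends $0$ to $x_0$. Its composition with the retraction onto $S$ is the required map $\varphi$.
\end{proof}

Recall that, by Brouwer's theorem, a continuous map $\psi:B_V\to V$ with $\langle\psi(v),v\rangle\geq a>0$ on the unit sphere covers the ball of radius $a$. We obtain the announced converse:

\begin{corollary}\label{cor:upper}
For $S$ as in Theorem \ref{thm:ball} and any $0<r<1$ we have
$$\mathcal N(S,r)\leq c_d^{\,n+m}\,r^{-w(S,\,r^2/100)-1}$$
\end{corollary}

\begin{proof}
If not, the theorem applies with $D=w(S,r^2/100)+1$. Let $g:S\to Y$ realize the width dimension, and let $\pi_V$ be the orthogonal projection onto $V$. The map $\psi(v)=\pi_V(g(\varphi(v))-\varphi(0))$ satisfies $\langle\psi(v),v\rangle\geq r^2/100$ on the unit sphere. So $\pi_V(Y)$ has interior points in $V$, although $\dim Y<D$.
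\end{proof}

\section{The dimension theorem}

We return to matrices. Finite presentation is used only through the following observation:

\begin{lemma}\label{lem:cheap}
Let $X$ be presented by $P_1\geq0,\ldots,P_l\geq0$, and put $F_0=\{(P_j)_-\}$. Then $T_K^p(F_0,\varepsilon)$ is the projection of a compact set defined by equations of degree $\leq d$ in at most $bK^2$ real variables, with $b,d$ independent of $K,\varepsilon$.
\end{lemma}

\begin{proof}
We use auxiliary self-adjoint matrices $a_i,b_j$ and real numbers $t_j$. The condition $x\in I_N(K)$ is expressed by $x_i^2+a_i^2=1$. The condition $\|P_j(x)_-\|_p\leq\varepsilon$ is expressed by
$$P_j(x)+\varepsilon=b_j^2\quad(p=\infty),\qquad\quad\|P_j(x)-b_j^2\|_2^2+t_j^2=\varepsilon^2\quad(p=2)$$
where we use that $\|a_-\|_2$ is the distance from $a$ to the positive cone. These equations bound all the variables.
\end{proof}

We can now prove our main result:

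\begin{theorem}\label{thm:dim}
Let $X\subset I_N^+$ be finitely presented, and $p\in\{2,\infty\}$.
\begin{enumerate}
\item There is $C<\infty$ such that $H_p(X,r)\leq\dim_pX\cdot|\log r|+C$ for all $0<r<1$.
\item We have $\delta_p(X)=\dim_pX$, and the upper limit defining $\delta_p(X)$ is a limit.
\item If $C(X)$ has a trace, then $\dim_2X=\sup\{\delta_0(\tau)\,|\,\tau\in\Tr(X)\}$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma \ref{lem:basic} (2) we may work with the sets $T_K^p(F_0,\varepsilon)$ only. Put $C=b\log c_d$.

(1) Lemma \ref{lem:cheap} and Corollary \ref{cor:upper} give $H_p(X,r)\leq W_p(X,r^2/100)\,|\log r|+C$.

(2) This follows from (1) and Proposition \ref{prop:lower}.

(3) For $\tau\in\Tr(X)$ we have $H(\tau,r)\leq H_2(X,r)$, and so $\delta_0(\tau)\leq\dim_2X$.

Conversely, let $0<\theta<\dim_2X$. By (2) there is $r<1$ with $H_2(X,r)>\theta|\log r|+C$. We can then find $K_k\to\infty$ such that Theorem \ref{thm:ball} applies to $S_k=T^2_{K_k}(F_0,1/k)$, with $D_k=[\theta K_k^2]$. So the projection of $S_k$ on some subspace of dimension $D_k$ contains a closed ball of radius $r^2/40$. Lift the uniform measure of this ball to a probability measure $\mu_k$ on $S_k$. Any ball of radius $s$ then has measure at most $(40s/r^2)^{D_k}$.

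Along a subsequence, the images of the $\mu_k$ in $\Sigma_N$ converge to a probability measure $\nu$, which is supported on $\Tr(X)$. Let $\tau$ be in its support. For every open set $\mathcal U\ni\tau$ we have
$$\liminf_k\ \mu_k(\Gamma_{K_k}(\mathcal U))\geq\nu(\mathcal U)>0$$
It follows that $H(\tau,s)\geq\theta\log(r^2/40s)$ for all small $s$, and so $\delta_0(\tau)\geq\theta$.
\end{proof}

Together with Propositions \ref{prop:top}, \ref{prop:inv} and \ref{prop:lower}, this gives the invariance of dimension:

\begin{theorem}\label{thm:invariance}
Let $z$ be the tuple of generators in a finite presentation of a $C^*$-algebra $A$, and let $y$ be any finite self-adjoint generating tuple of $A$. Then
$$\delta_{top}(z)\leq\delta_{top}(y),\qquad\sup_\tau\delta_0(z;\tau)\leq\sup_\tau\delta_0(y;\tau)$$
where $A$ is assumed to be MF on the left and to have a trace on the right, and $\tau$ ranges over its traces. If $y$ also comes from a finite presentation, both are equalities.
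\end{theorem}

\begin{remark}
The cube $I_N^+$ has dimension $N$. The sphere $S^{N-1}_{\mathbb R,+}$ contains a copy of $I_{N-1}^+$, so its dimension is at least $N-1$. The higher half-liberated spheres of \cite{bbi} have faithful matrix models, so their traces are hyperfinite, and by \cite{ju2} their dimension is at most $1$. Here, as usual in free entropy, one unit of dimension is accounted for by unitary conjugation.
\end{remark}

\section{Microstates of a factor}

We now show that the topological dimension is at most $1$ once the law is prescribed. The reason is that a ${\rm II}_1$ factor is approximately generated by boundedly many elements. This follows from the solution of the generator problem in \cite{oa2}, but the approximate statement has a short proof, which we give.

The construction in the next lemma is the trace-preserving flow of \cite{oa1}. We only adapt it so that all the free generators are multiplied by the same unitary.

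\begin{lemma}\label{lem:flow}
Let $(B,\tau)$ be a tracial von Neumann algebra, $u\in B$ a unitary, $x\in B$ a Haar unitary, and $\varepsilon>0$. For $m$ large there is a unitary $u'\in B*L(F_m)$ with
$$\|u'-u\|_2<\varepsilon,\qquad\|u'v_1u'v_2\cdots u'v_m-x\|_2<\varepsilon$$
where $v_1,\ldots,v_m$ are the canonical unitaries of $L(F_m)$.
\end{lemma}

\begin{proof}
Let $g_1,\ldots,g_m$ be the generators of $F_m$, and $w=g_1\cdots g_m$. For a tuple $b$ of unitaries, $b_g$ denotes the word $g$ evaluated at $b$. Put $a_j=uv_j$. Then $a_1,\ldots,a_m,x$ are free Haar unitaries, and hence so are $a_1,\ldots,a_m$ and $xa_w^*$. Write $xa_w^*=e^{iy}$, with $y$ uniformly distributed on $[-\pi,\pi]$. The conjugates $y_g=a_gya_g^*$ are free and centered.

For $h\in\mathbb R[F_m]$ put $\sigma_b(h)=\sum_gh(g)\,b_gyb_g^*$, and consider the equation
$$\dot b_j=i\sigma_b(h)b_j,\qquad b_j(0)=a_j$$
It is polynomial in $b,b^*$ and preserves unitarity, so it has a global solution, real analytic in $t$. We have $b_j(t)=u(t)v_j$, where $\dot u=i\sigma_b(h)u$ and $u(0)=u$. More generally $\dot b_g=i\sigma_b(D_g)b_g$, where $D:F_m\to\mathbb R[F_m]$ is the cocycle given by
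$$D_{g_j}=h,\qquad D_{gg'}=D_g+gD_{g'}$$

We claim that the joint law of $(b(t),y)$ is constant. The derivative of a polynomial in $b,b^*,y$ is again such a polynomial. By analyticity it is therefore enough to check that the trace of every polynomial has derivative $0$ at $t=0$. Every monomial is a product of conjugates $b_kyb_k^*$, followed by one $b_g$. If $g\neq1$, its derivative is a combination of monomials with the same $g$, and these have trace $0$ at $t=0$. If $g=1$, we use that the derivative of $b_kyb_k^*$ at $t=0$ is
$$i\sum_{k'}D_k(k')\,[y_{k'},y_k]$$
By freeness, conjugating the single variable $y_k$ by $e^{ity_{k'}}$ does not change the joint law of the $y_g$. So each pair $k,k'$ contributes $0$, and the claim follows.

In particular $\|\sigma_{b(t)}(h')\|_2\leq\pi\|h'\|_2$ for all $t$ and all $h'\in\mathbb R[F_m]$. Since $\sigma_b(1)=y$, the derivative of $e^{-ity}b_w$ is $ie^{-ity}\sigma_b(D_w-1)b_w$. With $u'=u(1)$, integration gives
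$$\|u'-u\|_2\leq\pi\|h\|_2,\qquad\|b_w(1)-x\|_2\leq\pi\|D_w-1\|_2$$

It remains to choose $h$. We have $D_w=Th$, with
$$T=1+g_1+g_1g_2+\cdots+g_1\cdots g_{m-1}$$
The nontrivial summands are free Haar unitaries. By the free central limit theorem \cite{vdn}, the distribution $\mu_m$ of $TT^*/m$ converges to the free Poisson law of parameter $1$, which has no atom at $0$. The element $h=T^*(TT^*+\sqrt m)^{-1}$ has real coefficients, and
$$\|h\|_2\leq\tfrac12m^{-1/4},\qquad\|Th-1\|_2^2=\int\frac{d\mu_m(\lambda)}{(1+\sqrt m\,\lambda)^2}\longrightarrow0$$
For $m$ large, a finitely supported approximation of $h$ has the required properties.
\end{proof}

\begin{proposition}\label{prop:three}
Given a finite subset of a separable ${\rm II}_1$ factor $M$ and $\varepsilon>0$, there are three unitaries in $M$ such that the subset lies within $\varepsilon$, for $\|\cdot\|_2$, of the $*$-algebra they generate.
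\end{proposition}

\begin{proof}
Each self-adjoint element lies in a diffuse abelian subalgebra, which is generated by a Haar unitary. So it suffices to approximate finitely many Haar unitaries $x_1,\ldots,x_k\in M$ by words in three unitaries.

We first do this in $M*L(F_2)$. Pick a free sequence $v_1,v_2,\ldots$ in $F_2$. Starting from $u=1$, apply Lemma \ref{lem:flow} to $x_1,\ldots,x_k$ in turn, each time with new elements $v_j$, and with $B$ generated by $M$ and the elements already used. At each step take the tolerance so small that the earlier approximations survive. In the end every $x_i$ is close to a word in the last $u$ and the two generators of $F_2$.

By a theorem of Popa \cite{pop}, the ultrapower $M^\omega$ contains a Haar unitary $v$ free from $M$. The algebras $M,vMv^*,v^2Mv^{*2}$ are free, so the inclusion $M\subset M^\omega$ extends to $M*L(F_2)$. We conclude by lifting our three unitaries to sequences of unitaries of $M$.
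\end{proof}

Applying this in a small corner, we get:

\begin{theorem}\label{thm:width}
Let $\tau\in\Sigma_N$ be the law of a tuple $z$ generating a ${\rm II}_1$ factor $M$. For any $r,\gamma>0$ there is a neighborhood $\mathcal U$ of $\tau$ such that, for all $K$,
$$w(\Gamma_K(\mathcal U),r)\leq(1+\gamma)K^2$$
\end{theorem}

\begin{proof}
Take $k\geq28/\gamma$, and matrix units $(e_{ab})$ for a unital copy of $M_k(\mathbb C)$ in $M$. Put
$$t_0=\frac1k\sum_aa\,e_{aa},\qquad t_7=\frac1k\sum_{a,b}e_{ab}$$
These two elements generate $M_k(\mathbb C)$. Apply Proposition \ref{prop:three} to the entries $e_{1a}z_ie_{b1}$ in $e_{11}Me_{11}$, and let $t_1,\ldots,t_6$ be the real and imaginary parts of the three unitaries. We obtain a tuple $Q$ of self-adjoint polynomials with $|Q(t)-z|<r$. The supports of $t_1,\ldots,t_7$ have trace at most $1/k$.

Let $0<\eta<k^{-1/2}$. By Kaplansky's theorem there are self-adjoint contractions $f_j\in\mathcal A_N$ with $\|f_j(z)-t_j\|_2<\eta^2$. Put $\kappa(\lambda)={\rm sgn}(\lambda)(|\lambda|-\eta)_+$ and $G_j=\kappa(f_j)$. For $\eta$ small we have
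$$|Q(G(z))-z|<r$$
For $j\geq1$, let $e$ be the spectral projection of $f_j(z)$ for $\{|\lambda|\geq\eta\}$, and $e'$ its intersection with the kernel projection of $t_j$. Then $\eta^2\tau(e')\leq\|(f_j(z)-t_j)e'\|_2^2<\eta^4$, and so
$$\tau(e)\leq\tau(e')+1/k<2/k$$

The spectral mass of a closed set is upper semicontinuous in the law. So these strict inequalities persist on a neighborhood $\mathcal U$ of $\tau$. On $\Gamma_K(\mathcal U)$, the map $Q\circ G$ moves points by less than $r$, and $G_1,\ldots,G_7$ have rank at most $2K/k$. The self-adjoint matrices of such rank form a semialgebraic set of dimension at most $4K^2/k$. Hence $Q\circ G$ takes values in a semialgebraic set of dimension at most $(1+28/k)K^2$.
\end{proof}

\section{Free groups and quantum groups}

We combine here the two previous sections. A tuple of law $\tau$ is called $1$-bounded \cite{ju3} when $H(\tau,r)\leq|\log r|+C$ for some $C$ and all small $r$. A tuple $z$ generating $M$ is a non-amenability set when, for some $c>0$,
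$$\sum_i\|z_i\xi-\xi z_i\|\geq c\|\xi\|,\qquad\forall\xi\in L^2(M)\otimes L^2(M)$$
We use two known results. If $M$ is generated by a $1$-bounded non-amenability set, then $M$ is strongly $1$-bounded \cite{ha1}. If $M$ is strongly $1$-bounded, then all its finite generating tuples have $\delta_0\leq1$ \cite{ju3}.

Recall also that a trace on $A$ is amenable when, in some representation of $A$ on a Hilbert space $H$, it is the restriction of an $A$-central state of $B(H)$.

\begin{theorem}\label{thm:unique}
Let $X$ be finitely presented, and assume that $C(X)$ has a unique trace $\tau$.
\begin{enumerate}
\item We have $\dim_2X\leq1$, and the coordinates of $X$ are $1$-bounded.
\item If $\tau$ is not amenable, the factor $M=\pi_\tau(C(X))''$ is strongly $1$-bounded.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) The algebra $M$ is a factor, because $\tau$ is extremal. By Lemma \ref{lem:basic} (3), the quantities $H_2,W_2$ can be computed from the microstate spaces of $\tau$. If $M$ is of type ${\rm II}_1$, Theorem \ref{thm:width} gives $\dim_2X\leq1$. If $M$ is a matrix algebra, this follows from Theorem \ref{thm:dim} (3), since then $\delta_0(\tau)<1$ \cite{ju2}. Now apply Theorem \ref{thm:dim} (1).

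(2) Suppose that $z$ is not a non-amenability set. Then there are Hilbert--Schmidt operators $\xi_k$ on $L^2(M)$, of Hilbert--Schmidt norm $1$, which asymptotically commute with the $z_i$ in that norm. Any cluster point of the states $T\mapsto\langle T\xi_k,\xi_k\rangle$ is $C(X)$-central. Its restriction to $C(X)$ is an amenable trace, which must be $\tau$. This is excluded, so the result of \cite{ha1} applies.
\end{proof}

The reduced algebras of the free groups and free unitary quantum groups are the basic examples ruled out by this theorem:

\begin{theorem}\label{thm:notfp}
For $N\geq2$, the $C^*$-algebras $C^*_{red}(F_N)$ and $C_{red}(U_N^+)$ are not finitely presented.
\end{theorem}

\begin{proof}
Both algebras are simple and have a unique trace $\tau$, by \cite{pow} and \cite{ban}. If $\tau$ were amenable, $a\otimes b^{op}\mapsto\tau(ab)$ would be continuous for the minimal tensor norm \cite[Theorem 6.2.7]{boz}. Composing with $(id\otimes S)\Delta$, where $S$ is the antipode, we would get that the counit is bounded on the reduced algebra. This is false in both cases, see \cite{ban} for $U_N^+$. By Theorem \ref{thm:unique}, it remains to find a generating tuple of the von Neumann algebra with $\delta_0>1$.

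For $L(F_N)$ we take a free semicircular system, which has $\delta_0=N$ \cite{vo1}.

For $U_N^+$ we take the real and imaginary parts of the coordinates $u_{ij}$. By \cite{ban} the $u_{ij}$ are distributed as $vo_{ij}$, where the $o_{ij}$ are the coordinates of $O_N^+$ and $v$ is a free Haar unitary, and $\sum o_{ii}$ is a standard semicircular element. By \cite{bcv}, \cite{chi} there are $K\times K$ self-adjoint contractions $O_{ij}$ converging in law to the $o_{ij}$. If $V,V'$ are independent Haar unitary matrices, asymptotic freeness \cite{vdn} shows that the $VO_{ij}V'$ converge in law to the $u_{ij}$, in probability.

The matrix $\sum VO_{ii}V'$ is biunitarily invariant, and its singular values have a quarter-circular limit distribution. It can therefore be coupled with a normalized Ginibre matrix so that the difference tends to $0$ in $\|\cdot\|_2$, in probability. A Ginibre matrix lies in a given ball of radius $s$ with probability at most $(cs)^{2K^2}$. As $\sum u_{ii}$ is linear in the coordinates, we get $H(\tau,s)\geq2|\log s|-c'$, and so $\delta_0\geq2$.
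\end{proof}

In their standard coordinates these algebras have $\dim_2\leq1$ and $\delta_2\geq2$. So Theorem \ref{thm:dim} fails for general closed subspaces of the cube.

Theorem \ref{thm:ball} allows projections, so auxiliary unknowns do not help either. Let $G_K$ be a pair of independent GUE matrices, scaled so that its limit law $\tau_0$ is that of two free semicircular elements of norm $1/2$. We have the following result:

\begin{theorem}
Let $P_1,\ldots,P_l$ be polynomials in $x=(x_1,x_2)$ and $y=(y_1,\ldots,y_m)$. Assume that, for self-adjoint contractions in any tracial von Neumann algebra, the conditions $\tau(P_j(x,y))=0$ force $x$ to have law $\tau_0$. Put
$$S_K(\varepsilon)=\left\{x\in I_2(K)\Big|\ \exists y\in I_m(K):\ |\tr P_j(x,y)|\leq\varepsilon,\ \forall j\right\}$$
Then for every $L$ there is $\varepsilon>0$ such that $\mathbb P(G_K\in S_K(\varepsilon))\leq e^{-LK^2}$ for all large $K$.
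\end{theorem}

\begin{proof}
As in Lemma \ref{lem:cheap}, $S_K(\varepsilon)$ is the projection of a compact algebraic set of bounded degree in $O(K^2)$ variables. Fix $r<1$, and let $\mathcal U$ be given by Theorem \ref{thm:width} for the law $\tau_0$, the scale $r^2/100$ and $\gamma=1/2$. By compactness of $\Sigma_{2+m}$ we have $S_K(\varepsilon)\subset\Gamma_K(\mathcal U)$ for $\varepsilon$ small.

By Corollary \ref{cor:upper}, the set $S_K(\varepsilon)$ is covered by $e^{CK^2}r^{-3K^2/2-1}$ balls of radius $r$. Each has probability at most $(cr)^{2K^2}$. The constants $C,c$ do not depend on $r$, so it suffices to take $r$ small.
\end{proof}

\section{Infinitely many equations}

In \cite{bbi} a closed subspace of a free sphere is called algebraic when it is defined by a family of polynomial equations, possibly infinite. Equivalently, every $*$-representation of the $*$-algebra $\mathcal O(X)$ generated by the coordinates extends to $C(X)$.

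The algebras of Theorem \ref{thm:notfp} do not have this property in their standard coordinates. We show that they have it in other ones, by a statement in the spirit of the Nash--Tognoli theorem. The device of storing a sequence of elements in orthogonal corners is familiar from the generator problem, see \cite{oza}.

\begin{theorem}\label{thm:nash}
Every finitely generated simple unital $C^*$-algebra $A$ is isomorphic to $C(X)$, for an algebraic submanifold $X$ of some free real sphere.
\end{theorem}

\begin{proof}
If $A$ is finite dimensional, take small self-adjoint elements spanning $A$, and add a square root to reach the sphere. We assume now that $A$ is infinite dimensional.

Step 1: orthogonal elements. Choose pairwise orthogonal nonzero positive contractions $f_0,f_1,\ldots\in A$. Put $v_0=f_0$. Since $A$ is simple, we can choose inductively $b_n$ of norm $\leq2^{-n}$ with $v_{n+1}=f_{n+1}b_nf_nv_n\neq0$. With $s=\sum f_{n+1}b_nf_n$ we have $v_n=s^nf_0$. So the elements $e_n=v_nv_n^*$ are nonzero, pairwise orthogonal, and polynomial in $s,s^*,f_0$.

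Let $x$ be a finite self-adjoint tuple generating a dense unital $*$-subalgebra $\mathcal O_0$ which contains $s,f_0$. By simplicity and density there are finite families $a_{nj},c_{nj}\in\mathcal O_0$ with
$$r_n=1-\sum_ja_{nj}e_n^2c_{nj},\qquad\|r_n\|\leq1/4$$
We add $(1/4-r_0^*r_0)^{1/2}$ to the tuple $x$, and then rescale so that $\sum x_i^2\leq1/4$. Let $C_n$ be a bound for $\|\pi(e_n)\|\sum_j\|\pi(c_{nj})\|$, valid for all $*$-representations $\pi$ of $\mathcal O_0$ in which the $x_i$ are contractions.

Step 2: the coordinates. For $y=y^*\in A$ with $\|y\|\leq1/2$, the tuple
$$z(y)=\Big(x,\ y,\ \big(1-{\textstyle\sum}x_i^2-y^2\big)^{1/2}\Big)$$
satisfies the equation of the sphere, and is a Lipschitz function of $y$. Enumerate as $p_0,p_1,\ldots$ the polynomials in these variables with coefficients in $\mathbb Q(i)$. With the Lipschitz map $\theta(a)=a/\max(1,4\|a\|)$, put
$$q_n=\theta(p_n(z(y))),\qquad\alpha_n=9q_n^*q_n,\qquad\beta_n=9r_{n+1}^*r_{n+1}$$
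so that $\|\alpha_n\|,\|\beta_n\|\leq9/16$. Define
$$\Phi(y)=\sum_{n\geq0}\sum_je_na_{nj}^*\left(\alpha_n^{2k_n}+\beta_n^{2k_n}\right)a_{nj}e_n$$
We choose $k_n$ so large that $(9/4)^{k_n}\geq2C_n$, and that the $n$-th term has norm and Lipschitz constant at most $2^{-n-2}$. Then $\Phi$ is a strict contraction of the self-adjoint ball of radius $1/2$. Let $y$ be its fixed point, $z=z(y)$, and $\mathcal O$ the unital $*$-algebra generated by $z$. The $q_n$ lie in $\mathcal O$, and by orthogonality we have in $\mathcal O$ the identities
$$e_nye_n=\sum_j\ \sum_{\gamma\in\{\alpha_n,\beta_n\}}\big(\gamma^{k_n}a_{nj}e_n^2\big)^*\big(\gamma^{k_n}a_{nj}e_n^2\big)$$
where both values of $\gamma$ are counted even if they coincide.

Step 3: continuity. Let $\pi$ be a unital $*$-representation of $\mathcal O$. By the equation of the sphere, the $\pi(z_i)$ are contractions. For $\gamma=\alpha_n$ or $\beta_n$, the identity above gives $\|\pi(\gamma^{k_n}a_{nj}e_n^2)\|\leq\|\pi(e_n)\|$, and hence
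$$\|\pi(\gamma^{k_n}(1-r_n))\|\leq C_n$$
If $\|\pi(r_n)\|\leq1/2$, we get $\|\pi(\gamma)\|^{k_n}\leq2C_n$, so $\|\pi(\gamma)\|\leq9/4$. This means that $\|\pi(q_n)\|\leq1/2$ and $\|\pi(r_{n+1})\|\leq1/2$. The square root added in Step 1 gives $\|\pi(r_0)\|\leq1/2$, so by induction these bounds hold for all $n$.

Thus $\|p_n(z)\|\leq1/4$ implies $\|\pi(p_n(z))\|\leq1/2$. Approximating the coefficients of an arbitrary polynomial, we see that $\pi$ is bounded for the norm of $A$, and so extends to $A$.
\end{proof}

Thus $C^*_{red}(F_N)$ and $C_{red}(U_N^+)$ come from algebraic manifolds, which need infinitely many equations in every system of coordinates.

In Theorem \ref{thm:unique} (2), non-amenability serves only to pass from the coordinates to the von Neumann algebra, and we have not removed this assumption. We end with this point:

\begin{question}
Does every finitely presented $C^*$-algebra with a unique trace, of type ${\rm II}_1$, generate a strongly $1$-bounded factor?
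\end{question}

\end{document}
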